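\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_2}
\newcommand{\W}{\mathbb{W}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
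\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}

\title[Sharpness of the $Q_8$ vanishing line]{Sharpness of the vanishing line in the $Q_8$-homotopy fixed point spectral sequence for Morava $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E_h$ be Morava $E$-theory at the prime $2$ and a height $h\equiv 2 \pmod 4$. Duan, Kong, Li, Lu and Wang showed that its $Q_8$-homotopy fixed point spectral sequence has a strong vanishing line of filtration $2^{h+3}-9$, and asked whether this is sharp for $h>2$. We prove that it is sharp at every such height. We also show that the period of $\E_h^{hQ_8}$ is exactly $2^{h+4}$, and we determine the Gross--Hopkins dual of $\E_h$ as a $Q_8$-spectrum. We prove the corresponding results for $C_4$ at all even heights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

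\subsection{Motivation and main results}
The spectra $\E_h^{hG}$, for finite subgroups $G$ of the Morava stabilizer group $\mathbb S_h$, are the standard approximations to the $K(h)$-local sphere. Their homotopy groups are computed by the homotopy fixed point spectral sequence (HFPSS). At the prime $2$, every finite $2$-subgroup of $\mathbb S_h$ is cyclic or isomorphic to $Q_8$. The group $C_4$ occurs exactly when $h$ is even, and $Q_8$ exactly when $h\equiv2\pmod 4$ \cite{Hew95}. The quaternion case is the least understood, because the slice methods of Hill--Hopkins--Ravenel \cite{HHR16} and the associated connective models are not available for it (see the questions in \cite{CH25}).

A spectral sequence has a \emph{strong vanishing line of filtration $f$} if it has no differentials longer than $d_f$ and its $E_\infty$-page vanishes in filtrations $\geq f$. Duan, Li and Shi \cite{DLS22} found such lines in filtration $2^{h+2}-3$ for $C_4$ and $2^{h+3}-7$ for $Q_8$. Duan, Kong, Li, Lu and Wang lowered the second bound to $2^{h+3}-9$ \cite[Theorem C]{DKLLW}, and asked whether the new bound is sharp \cite[Question 1.2]{DKLLW}. Sharpness was known from complete computations for $Q_8$ at height $2$ \cite{Bau08,DKLLW}, and for $C_4$ at heights $2$ and $4$ \cite{HHR17,HSWX23}. We prove it at all heights.

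\begin{thmx}\label{thm:A}
\begin{enumerate}
\item Let $h\equiv 2\pmod 4$. The unit in the $Q_8$-Tate spectral sequence for $\E_h$ is hit by a differential of length exactly $2^{h+3}-9$. The $Q_8$-HFPSS has nonzero differentials of this length, so its strong vanishing line of filtration $2^{h+3}-9$ is sharp. The Euler class $a_\HH$ of the quaternion representation satisfies
\[
a_\HH^{2^{h+1}-3}\neq0,\qquad a_\HH^{2^{h+1}-2}=0 .
\]
\item Let $h$ be even. The unit in the $C_4$-Tate spectral sequence for $\E_h$ is hit by a differential of length exactly $2^{h+2}-3$, so the vanishing line of \cite{DLS22} is sharp.
\end{enumerate}
\end{thmx}

Part (2) is the case $G=C_4$ of the sharpness conjecture in \cite{DLS22}. We deduce Theorem~\ref{thm:A} from a lower bound on periods. Duan, Hill, Li, Liu, Shi, Wang and Xu proved that $\E_h^{hQ_8}$ is $2^{h+4}$-periodic and that $\E_h^{hC_4}$ is $2^{h+3}$-periodic \cite[Theorem A]{DHL25}. These periods are minimal.

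\begin{thmx}\label{thm:B}
The ring $\pi_*\E_h^{hQ_8}$ has a unit in degree $d$ if and only if $2^{h+4}\mid d$. The ring $\pi_*\E_h^{hC_4}$ has a unit in degree $d$ if and only if $2^{h+3}\mid d$.
\end{thmx}

For example, at height $6$ the longest differential for $Q_8$ is a $d_{503}$ and the period is $1024$.

Both theorems say that certain long differentials are nonzero. We detect them by duality. Let $M_h$ be the $h$-th monochromatic layer and $I$ the Brown--Comenetz dual. Write $\lambda$ for the rotation representation of $C_4$.

\begin{thmx}\label{thm:C}
Let $W=\frac{h+2}{4}\HH$ if $G=Q_8$, and $W=\frac{h+2}{2}\lambda$ if $G=C_4$. There is a $G$-equivariant equivalence of $\E_h$-modules
\[
IM_h\E_h\simeq \Sigma^{2-W}\E_h .
\]
\end{thmx}

The algebraic form of Theorem~\ref{thm:C} is due to Gross and Hopkins \cite{HG94,Str00}. The analogue for $C_2$ is due to Heard--Li--Shi \cite{HLS21}, and $C_4$ at height $2$ is treated in \cite{BBHS20}. Our proof for $C_4$ uses the gap theorem, in the spirit of the Gorenstein duality of Greenlees--Meier \cite{GM17}.

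For $Q_8$ we replace the missing connective model by the spectrum of units $gl_1\E_h$. Barthel, Carmeli, Schlank and Yanovski \cite{BCSY24} showed that the fiber of $gl_1\E_h\to L_hgl_1\E_h$ is a shifted Brown--Comenetz dual of the sphere in nonnegative degrees. We use this to show that the dual of $\E_h$ is a twist of $\E_h$ by a representation sphere, in a range that grows with $h$. This information descends from large heights to any fixed height, where it holds in all degrees. The representation is then determined by its restrictions to the three subgroups of order $4$.

No part of the argument computes the $E_2$-page. In particular \cite[Question 1.1]{DKLLW}, which asks for formulas for the action of $Q_8$ on $\pi_*\E_h$, is not answered here. We end with a question about the remaining groups.

\begin{quest}
What is the length of the differential that hits the unit in the $C_{2^n}$-Tate spectral sequence for $\E_h$ when $n\geq3$?
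\end{quest}

\subsection{Summary of the contents}
Section~\ref{sec:prelim} collects notation and known results. Theorem~\ref{thm:C} is proved for $C_4$ in Section~\ref{sec:C4} and for $Q_8$ in Section~\ref{sec:Q8}. Section~\ref{sec:period} proves Theorem~\ref{thm:B}, and Section~\ref{sec:sharp} proves Theorem~\ref{thm:A}. Appendix~\ref{sec:app} contains two lemmas in commutative algebra.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
All spectra are $2$-local and all group actions are Borel actions. We write $\pi_\alpha^GY=\pi_0(\Sigma^{-\alpha}Y)^{hG}$ for $\alpha\in RO(G)$, and $RO_0(G)$ for the virtual representations of dimension $0$.

Let $E=\E_h$, with $h=2m$, be the theory of the Honda formal group over a finite field $\F\supset\F_{2^h}$. We write $E_*=\pi_*E$, $e=\tau_{\geq0}E$ and $n=2^h-1$, and $\m$ for the maximal ideal of $E_0$. The group $G\subset\mathbb S_h$ is $C_4$ or $Q_8$, and $Z=\{\pm1\}\subset G$. We sometimes use other forms of $E$. By the Skolem--Noether theorem, all forms and all embeddings of $G$ give equivalent $G$-spectra over $\Fb$. Since $E^{tG}=0$, homotopy orbits and homotopy fixed points agree for $E$-modules with compatible $G$-action.

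The sign representations of $Z$ and $C_4$ are $\sigma_2$ and $\sigma$, and those of $Q_8$ are $\sigma_i,\sigma_j,\sigma_k$. The regular representations of $Z$ and $G$ are $\rho_2$ and $\rho$. We write $\Ind_Z^G1=1+\bar\rho$, so that $\bar\rho$ is $\sigma$ or $\sigma_i+\sigma_j+\sigma_k$. The letter $N$ denotes the norm from $Z$ to $G$. On underlying homotopy groups it is the product of the conjugates under $G/Z$.

A \emph{periodicity} is an $\alpha\in RO(G)$ such that $\pi_\alpha^GE$ contains a unit. Periodicities form a group, and they are preserved by restriction and induction. By \cite[Theorem B]{DHL25}, they include
\begin{equation}\label{eq:per}
\begin{aligned}
C_4&:\quad \rho,\quad 2^{m+1}(1-\sigma),\quad 2^{h+1}(2-\lambda);\\
Q_8&:\quad \rho,\quad \text{all of } 2^{h+1}RO_0(Q_8).
\end{aligned}
\end{equation}

We use freely that the map from the HFPSS to the Tate spectral sequence is an isomorphism on $E_2$ in positive filtration, and that it matches the differentials whose sources have nonnegative filtration \cite[Theorem 3.6]{DLS22}. The classes $a_\lambda$ and $a_\HH$ are invertible permanent cycles in the Tate spectral sequences for $C_4$ and $Q_8$.

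\subsection{The $C_2$-homotopy fixed point spectral sequence}
Put $a=a_{\sigma_2}$ and $n_i=2^i-1$. Hahn and Shi \cite{HS20} construct a Real orientation of $E$, over any perfect field. They show that the $Z$-HFPSS has $E_2$-page $E_0[\bar u^{\pm1},u_{2\sigma_2}^{\pm1},a]/(2a)$, where $\bar u\in\pi^Z_{\rho_2}E$ is a unit. The elements of $E_0$ are permanent cycles, and the differentials are generated by
\begin{equation}\label{eq:HS}
d_{2n_i+1}\big(u_{2\sigma_2}^{2^{i-1}}\big)=\bar v_ia^{2n_i+1},\qquad 1\leq i\leq h .
\end{equation}
Here $v_i=u_iu^{n_i}$, the ideal $\m$ is $(2,u_1,\dots,u_{h-1})$, and $u_h$ is a unit. The periodicities for $Z$ are generated by $\rho_2$ and $2^{h+1}(1-\sigma_2)$.

\begin{lem}\label{lem:C2}
\begin{enumerate}
\item The groups $\pi^Z_{-1}E$ and $\pi^Z_{2\sigma_2-3}E$ vanish, and $\pi^Z_{2\sigma_2-2}E\to\pi^Z_{2\sigma_2-2}\tau_{\leq2}E$ is bijective.
\item For $1\leq i\leq h$ there is a class $x_i\in\pi^Z_{2^i(1-\sigma_2)}\tau_{<2n_i}e$ with underlying class $1$, whose boundary in $\pi^Z_\star\tau_{\geq 2n_i}E$ is $\bar v_ia^{2n_i+1}$.
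\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:HS}, a surviving multiple of $a^su_{2\sigma_2}^{l}$ with $s>0$ and $l\neq0$ has $s<2|l|-1$. In degrees $-1$, $2\sigma_2-3$ and $2\sigma_2-2$, the filtration $s$ equals $-4l-1$, $-4l-5$ and $-4l-4$ respectively. So nothing survives in positive filtration. In degree $2\sigma_2-2$, both groups are the kernel $2E_0\,u_{2\sigma_2}^{-1}$ of $d_3$.

(2) The differential \eqref{eq:HS} holds in the slice spectral sequence of $BP_\mathbb{R}$ \cite[Theorem 9.9]{HHR16}. Its target lies on the vanishing line of that spectral sequence, so the boundary formula holds there with no terms of higher filtration. Now map the slice tower of $BP_{\mathbb R}$ to the Postnikov tower of $E$.
\end{proof}

\subsection{Local cohomology and duality}
For an ideal $\mathfrak a$ we write $\Gamma_{\mathfrak a}$ for local cohomology of module spectra, and we put $\Gamma=\Gamma_\m$. Thus $\Gamma E=M_hE$, and $\Gamma\tau_{\geq2w}E=\tau_{\geq 2w-h}\Gamma E$.

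Let $B$ be an even complex orientable $\mathbb E_\infty$-ring in which $I_h=(v_0,\dots,v_{h-1})$ is regular, where $v_0=2$. The class
\[
\kappa_h=\frac{v_h}{v_0v_1\cdots v_{h-1}}\in\pi_h\Gamma_{I_h}B
\]
does not depend on the orientation, because $v_i$ is well defined modulo $I_i$. For $B=E$ it spans the socle of the $E_0$-module $\pi_h\Gamma E$.

\begin{defn}
Let $\alpha\in RO(G)$ have dimension $h$, and let $0\leq L\leq\infty$. We call $\alpha$ \emph{$L$-dualizing} at height $h$ if $\kappa_h$ has nonzero image in
\[
\pi_0\big(\tau_{\geq -L}\Sigma^{-\alpha}\Gamma E\big)_{hG}.
\]
For $L=\infty$ we say \emph{dualizing}. This means that the transfer $\tr_e^G\kappa_h\in\pi^G_\alpha\Gamma E$ is nonzero.
\end{defn}

Extending the field $\F$ tensors this group with the larger ring of Witt vectors. So the condition does not depend on $\F$, and we may test it over $\Fb$. It is unchanged if we add to $\alpha$ a periodicity of dimension $0$. An $L$-dualizing $\alpha$ is $L'$-dualizing for $L'\leq L$. Since homotopy orbits commute with colimits, $\alpha$ is dualizing if and only if it is $L$-dualizing for all finite $L$.

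\begin{lem}\label{lem:dual}
If $\alpha$ is dualizing, then $I\Gamma E\simeq\Sigma^{-\alpha}E$ as $E$-modules with $G$-action. Hence $\pi_\beta^GE$ is Pontryagin dual to $\pi^G_{\alpha-\beta}\Gamma E$, and any two dualizing elements differ by a periodicity.
\end{lem}

\begin{proof}
A character of $\pi_\alpha^G\Gamma E$ that is nonzero on $\tr\kappa_h$ gives an equivariant $E$-linear map $\Sigma^{-\alpha}E\to I\Gamma E$. By Matlis duality, the dual of $\pi_h\Gamma E$ is a free $E_0$-module of rank one. Its generators are the characters that are nonzero on the socle. So the map is an equivalence.
\end{proof}

\subsection{Norm differentials}
We need two standard formulas \cite{Ull13,HHR17,DHL25} at the level of filtered spectra.

\begin{lem}\label{lem:norm}
Let $F^0\leftarrow F^1\leftarrow\cdots$ be a filtered $\mathbb E_\infty$-ring with $G$-action.
\begin{enumerate}
\item If $x\in\pi^Z_\beta\gr^0F$, then $d_1N(x)=\tr_Z^G\big(d_1x\cdot\prod_{g\neq1}gx\big)$, where $g$ runs over $G/Z$.
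\item If $x\in\pi_\beta^Z(F^0/F^r)$ has boundary $f\in\pi^Z_{\beta-1}F^r$, then $a_{\bar\rho}N(x)$ lifts to a class in $\pi_\star^G(F^0/F^{r|G/Z|})$ with boundary $N(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
It suffices to consider the universal example, in which $F^r$ is replaced by $S^{\beta-1}$ and $F^0$ by $0$. In (1), the first graded piece of the norm is induced from $Z$, so $d_1$ is determined by its restriction to $Z$, where the Leibniz rule applies. In (2), the natural map $\Sigma N(S^{\beta-1})\to N(\Sigma S^{\beta-1})$ is $a_{\bar\rho}$.
\end{proof}

\section{Duality for $C_4$}\label{sec:C4}

In this section $G=C_4$, with generator $\gamma$, and $q=2^m$. Let $R=MU^{(\!(C_4)\!)}$, and let $B$ be the $R$-module $BP^{(\!(C_4)\!)}\langle m\rangle$ with $N(\bar v_h)$ inverted. Its underlying homotopy is a localization of $\Z_{(2)}[t_1,\gamma t_1,\dots,t_m,\gamma t_m]$, where $\gamma^2t_i=-t_i$. Put $y=t_m-\gamma t_m$, and let $\n$ be the ideal generated by $t_1,\dots,t_{m-1},y$ and their conjugates. Then $B_*/\n=\F_2[t_m^{\pm1}]$.

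By \cite[Theorems 1.2, 1.3, 1.5 and 1.7]{BHSZ21}, the ideals $\n$ and $I_h$ agree after localizing at $\n$. Moreover, there is a form of $E$ over $\F_2$ with an equivariant homotopy ring map $R\to E$. On homotopy groups this induces a map $B_*\to E_*$ with $t_m\mapsto u^{q-1}$ and $\n E_*=\m E_*$.

\begin{lem}\label{lem:model}
For this form of $E$ there is a $C_4$-equivalence $\Gamma E\simeq\bigoplus_{l=0}^{q-2}\Sigma^{l\rho}\Gamma_\n B$.
\end{lem}

\begin{proof}
Let $\mathfrak P$ be the kernel of the equivariant map $E_*B\to E_*/\m$. Form $B'$ from $E\wedge B$ by inverting the norms of all elements of $\pi^Z_{*\rho_2}(E\wedge R)$ that lie outside $\mathfrak P$. Then $B'_*$ is the localization of $E_*B$ at $\mathfrak P$, and it is flat over $B_*$.

The ring $E_*B$ classifies isomorphisms between two formal group laws. These have height exactly $h$ modulo $I_h$, so the scheme of isomorphisms is ind-\'etale there. Hence $B'_*/I_h=E_*/\m=\F_2[u^{\pm1}]$, and $\Gamma E\to\Gamma_{I_h}B'$ is an equivalence. The ring $\F_2[u^{\pm1}]$ is free over $B_*/\n$ on the classes $u^{2l}$ with $0\leq l\leq q-2$. So multiplying $\Gamma_\n B\to\Gamma_{I_h}B'$ by the classes $N(\bar u)^l$ gives the stated equivalence.
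\end{proof}

For $j\geq1$, consider the equivariant quotients
\[
M_j=B/(C_4\cdot \bar t_1^{\,j},\dots,C_4\cdot\bar t_{m-1}^{\,j}),\qquad K_j=M_j/(C_4\cdot\bar y^{\,j}).
\]
We have $-(1+\sigma)=\lambda-\rho$. So $\Gamma_\n B$ is a colimit of the spectra $\Sigma^{m\lambda}K_j$, each shifted by a multiple of $\rho$.

Before localization, the slices of $M_j$ are $H\underline\Z$ smashed with wedges of even isotropic slice cells \cite[Section 6]{HHR16}. Inverting $N(\bar v_h)$ kills the geometric fixed points for $Z$ and $C_4$, so the localized modules are cofree \cite[Section 10]{HHR16}. The gap theorem \cite[Section 8]{HHR16} therefore gives
\begin{equation}\label{eq:gap}
\pi^{C_4}_{*\rho-i}M_j=0=\pi^Z_{*\rho_2-i}M_j\qquad\text{for } i=1,2,3 .
\end{equation}

\begin{prop}\label{prop:C4}
Let $h=2m$ and $G=C_4$.
\begin{enumerate}
\item $\pi^{C_4}_{m\lambda-1}\Gamma E=0$.
\item The element $W-2=(m+1)\lambda-2$ is dualizing.
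\item $\pi^{C_4}_{\lambda-1}E=0$.
\item The element $c(1-\sigma)$ is a periodicity if and only if $2^{m+1}\mid c$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The statement does not depend on the form of $E$. The spectrum $K_j$ has a filtration with quotients
\[
M_j,\qquad C_{4+}\wedge_Z\Sigma^{*\rho_2+1}M_j,\qquad \Sigma^{*\rho+1+\sigma}M_j .
\]
By \eqref{eq:gap}, the first two have no homotopy in degrees $*\rho-1$. For the third, use \eqref{eq:gap} and the exact sequence
\[
\pi^{C_4}_{*\rho-2}M_j\to\pi^{C_4}_{*\rho-2-\sigma}M_j\to\pi^Z_{*\rho_2-3}M_j .
\]
So $\pi^{C_4}_{*\rho-1}K_j=0$. Now pass to the colimit and apply Lemma~\ref{lem:model}.

(2) The cofiber sequence $S(\lambda)_+\to S^0\to S^\lambda$ gives an exact sequence
\[
\pi^{C_4}_{m\lambda-1}\Gamma E\to H^1\big(S(\lambda)/C_4;\pi_h\Gamma E\big)=(\pi_h\Gamma E)_{C_4}\xrightarrow{\ \tr\ }\pi^{C_4}_{(m+1)\lambda-2}\Gamma E .
\]
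By (1), the transfer is injective on coinvariants. By \cite{HG94,Str00}, the dual of $\pi_h\Gamma E$ is $E_0$ twisted by the determinant, which is trivial on $C_4$. The dual therefore has an invariant generator, and so $\kappa_h$ is nonzero in the coinvariants.

(3) By Lemma~\ref{lem:dual}, this group is dual to the group in (1).

(4) By \eqref{eq:per} and (1), it suffices to show that $\pi^{C_4}_{q(1-\sigma)+m\lambda-1}\Gamma E\neq0$.

Apart from $H\underline\Z$, the slices of the connective version of $M_1$ are built from induced cells of positive dimension and from cells $S^{l\rho}$ with $l\geq q-1$. These have no homotopy in degree $(q-2)(1-\sigma)-1$. So $u_{2\sigma}^{q/2-1}$ is a permanent cycle. Let $w\in\pi^{C_4}_{(q-2)(1-\sigma)}K_1$ be its image.

In $\pi^{C_4}_{(q-1)\rho}R$ we have
\[
2N(\bar t_m)=N(\bar y)-\tr(\bar y\bar t_m),
\]
as one checks after the injective restriction to underlying homotopy. The map $M_1\to K_1$ kills multiples of the right side, and $N(\bar t_m)$ acts invertibly on $K_1$. Hence $\tr_Z^{C_4}\res_Z^{C_4} w=2w=0$. It follows that $\res w$ is also the restriction of a class $w'\in\pi^{C_4}_{(q-1)(1-\sigma)}K_1$.

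Lemma~\ref{lem:model} provides a map $\Sigma^{m\lambda}K_1\to\Gamma E$ that takes $1$ to $\kappa_h$. The image of $a_\sigma w'$ has the required degree. Its restriction to $S(\lambda)$ is the class of $\kappa_h$ in $(\pi_h\Gamma E)_{C_4}$, which is nonzero.
\end{proof}

Proposition~\ref{prop:C4}(2) and Lemma~\ref{lem:dual} prove Theorem~\ref{thm:C} for $C_4$.

\section{Duality for $Q_8$}\label{sec:Q8}

In this section $G=Q_8$ and $V=G/Z$. All heights denoted $h$ or $h'$ are congruent to $2$ modulo $4$.

\subsection{Actions on the sphere}
Let $S_2$ be the $2$-complete sphere. For a finite $2$-group $P$, actions of $P$ on $S_2$ are classified by $[BP,BGL_1S_2]$. This is the limit of the finite $2$-groups $[BP,BGL_1\tau_{\leq j}S_2]$, so it receives a map from $RO_0(P)\otimes\Z_2$. The next result is a stable instance of the classification of homotopy actions on spheres announced by Grodal and Smith \cite{GS06}. We include a proof.

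\begin{prop}\label{prop:sphere}
The map $RO_0(P)\otimes\Z_2\to[BP,BGL_1S_2]$ is surjective when $P$ is elementary abelian or $Q_8$.
\end{prop}

\begin{proof}
Let $P$ be elementary abelian, and let $\xi$ be an action. After twisting by a sign representation, we may assume that $w_1(\xi)=0$. The Stiefel--Whitney classes of $\xi$ satisfy Wu's formula, since that formula follows from the Adem relations on the Thom class. So they define a map of unstable algebras $H^*BSO\to H^*BP$. By Lannes's theorem \cite{Lan92}, this map is induced by a map $BP\to BSO$. By the Atiyah--Segal theorem \cite{AS69}, the latter comes from $RO_0(P)\otimes\Z_2$. Subtracting it, we may assume that $w(\xi)=1$.

Now the Thom spectrum $BP^{-\xi}$ has the same cohomology as $BP_+$ over the Steenrod algebra $\mathcal A$. By Adams--Gunawardena--Miller \cite{AGM85}, $\mathrm{Ext}^{s,t}_{\mathcal A}(\F_2,H^*BP)=0$ for $t<s$. So the Thom class survives the Adams spectral sequence to a map $BP^{-\xi}\to S_2$. This map trivializes $\xi$.

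Now let $P=G$. The restriction of $\xi$ to $Z$ is $c(\sigma_2-1)$ for some $c\in\Z_2$. Since $H^i(G;\F_2)\to H^i(Z;\F_2)$ is zero for $i=1,2$, we have $4\mid c$. Twisting by a multiple of $\HH-4$, we may assume that $\xi|_Z$ is trivial. By Lin's theorem \cite{Lin80}, $(S_2^\xi)^{tZ}$ is then $S_2$ with an action of $V$. Twisting by an element of $RO_0(V)\otimes\Z_2$, we may assume that this action is trivial too.

We claim that $((S_2^\xi)_{hZ})^{tV}=0$. As in the Tate orbit lemma \cite[Section I.2]{NS18}, Postnikov towers reduce the claim to the case of $H\F_2$ in place of $S_2^\xi$. The truncation $\tau_{\leq4j-1}(H\F_2)_{hZ}$ is the chain complex of the finite free $V$-complex $S(j\HH)/Z$, so its Tate construction vanishes. The claim follows by passing to the limit.

The fiber of $(S_2^\xi)^{hG}\to((S_2^\xi)^{tZ})^{hV}$ is therefore the connective spectrum $(S_2^\xi)_{hG}$. So the class $1$ in the target lifts to an equivariant map $S^0\to S_2^\xi$. An element of the completed Burnside ring of $Z$ that is a unit in $\pi_0S_2^{tZ}$ has odd degree. Hence this map trivializes $\xi$.
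\end{proof}

An inverse system of finite groups satisfies the Mittag-Leffler condition, so we obtain the following.

\begin{cor}\label{cor:sphere}
For each $L$ there is a $j$ with the following property. For every action of $G$ on $\tau_{\leq j}S_2$, the induced action on $\tau_{\leq L}S_2$ is equivalent to $\tau_{\leq L}S_2^\beta$ for some $\beta\in RO_0(G)$.
\end{cor}

\subsection{Duality in a range}
Let $\overline E$ be the theory over $\Fb$. Let $\delta$ be the $2$-localized fiber of $gl_1\overline E\to L_hgl_1\overline E$, the discrepancy spectrum of Ando--Hopkins--Rezk \cite{AHR10}. Let $K=K(\Z/2,h)$. We use the following results.
\begin{enumerate}
\item[(a)] There is a natural equivalence $M_hgl_1E\simeq M_hE$, given by the Bousfield--Kuhn functor \cite{Rez06}.
\item[(b)] There is an equivalence $\tau_{\geq0}\delta\simeq\tau_{\geq0}\Sigma^hIS$, where $IS$ is the $2$-local Brown--Comenetz dual of the sphere \cite{BCSY24}.
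\item[(c)] The group $\pi_h\delta\cong\mathbb Q_2/\Z_2$ is the group of $2$-power roots of unity of height $h$. For the Honda formal group, Frobenius acts on it by a sign \cite{HL13,CSY24}.
\item[(d)] The reduced suspension spectrum of $K$ is $L_{h-1}$-acyclic, and $\overline E^0(K)$ is a local ring, finite free over $\overline E_0$ \cite{RW80,HL13}.
\item[(e)] The bottom class $\iota\in E_h(K)$ is annihilated by $\m$. Indeed, it is the image of the bottom class of $(\mathbb{RP}^\infty)^{\wedge h}$, which is annihilated by $I_h$. This is the elementary half of the Conner--Floyd conjecture; see \cite{RW80}.
\end{enumerate}

\begin{prop}\label{prop:range}
Let $L$ be finite. At every sufficiently large height $h$ there is an $L$-dualizing element.
\end{prop}

\begin{proof}
Let $\varphi$ be the Frobenius automorphism of $\overline E$ over $\F$. It commutes with $G$. By (b), the group of homotopy classes of equivariant self-equivalences of $\tau_{\geq0}\delta$ maps to $\mathrm{Aut}(\pi_h\delta)$ with finite kernel. So by (c), after enlarging $\F$ we may assume that $\varphi-1$ is equivariantly null on $\tau_{\geq0}\delta$.

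By Lang's theorem, $\varphi-1$ is surjective on $\pi_*gl_1\overline E$, with fiber $gl_1E$. Hence the fiber $\delta_\F$ of $gl_1E\to L_hgl_1E$ lies in a cofiber sequence
\[
\delta\xrightarrow{\varphi-1}\delta\xrightarrow{\ b\ }\Sigma\delta_\F .
\]
The nullhomotopy of $\varphi-1$ gives an equivariant retraction $r$ of $\tau_{\geq1}b$. Using (a), we obtain an equivariant map
\[
t\colon\tau_{\geq1}\Gamma E\simeq\tau_{\geq1}M_hgl_1E\longrightarrow\tau_{\geq1}L_hgl_1E\longrightarrow\tau_{\geq1}\Sigma\delta_\F\xrightarrow{\ r\ }\tau_{\geq1}\delta .
\]

We show that $t$ is nonzero on the socle of $\pi_h\Gamma E$. By (b) there is a map $\zeta\colon K\to\delta$ that is nonzero on the bottom cell. The group $[K,gl_1\overline E]=1+\widetilde{\overline E}{}^0(K)$ has a complete filtration whose quotients are finite-dimensional $\Fb$-vector spaces. By Lang's theorem, $\varphi-1$ is surjective on it. Therefore $b\zeta$ becomes null in $\Sigma gl_1E$, and so it lifts to $L_hgl_1E$. By (d) it lifts further to a map $\ell\colon K\to\Gamma E$.

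The restriction of $\ell$ to the bottom cell is a class $\ell_*\iota\in\pi_h\Gamma E$, and it lies in the socle by (e). Its image under $t$ is the restriction of $rb\zeta=\zeta$ to the bottom cell, which is nonzero.

Finally, the Brown--Comenetz dual of $\tau_{\geq0}\delta$ is $\Sigma^{-h}\tau_{\leq h}S_2$, with some action of $G$. Suppose that $h$ is larger than both $L$ and the number $j$ of Corollary~\ref{cor:sphere}. Then there are an $\alpha\in RO(G)$ of dimension $h$ and an equivariant map $\tau_{\geq h-L}\delta\to\Sigma^\alpha IS$ that is an isomorphism on $\pi_h$. Its composite with $t$ is a character of $\pi_0(\tau_{\geq-L}\Sigma^{-\alpha}\Gamma E)_{hG}$ that is nonzero on a multiple of $\kappa_h$. So $\alpha$ is $L$-dualizing.
\end{proof}

\subsection{Lowering the height}

\begin{prop}\label{prop:lower}
If $\alpha$ is $L$-dualizing at height $h+4$, then $\alpha-\HH$ is $L$-dualizing at height $h$.
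\end{prop}

\begin{proof}
We work over $\Fb$, with Witt vectors $\W$. Let $E'=\E_{h+4}$, with maximal ideal $\m'$, and let $\cO=E'_0/I_h$. Choose a prime $\p$ of $\cO$ and an element $y\in\cO$ as in Lemma~\ref{lem:A1}. Thus $G$ fixes $\p$ and acts trivially on its residue field, and the formal group has height $h$ at $\p$. We also regard $\p$ as a prime of $E'_0$. For an $\mathbb E_\infty$-ring $B$ with $G$-action, write
\[
\Pi(B)=\pi_0\big(\tau_{\geq-L}\Sigma^{\HH-\alpha}\Gamma_{I_h}B\big)_{hG}.
\]
We must show that $\kappa_h\neq0$ in $\Pi(\E_h)$. Let $S=\pi_0E'^{hG}$, and let $\mathfrak q\subset S$ be the preimage of $\p$.

\emph{Step 1: for every $s\in S\setminus\mathfrak q$, the class $s\kappa_h$ is nonzero in $\Pi(E')$.}
Choose a $\W$-linear map
\[
\psi\colon\pi_0(\tau_{\geq-L}\Sigma^{-\alpha}\Gamma_{\m'}E')_{hG}\to\W[\tfrac12]/\W
\]
that is nonzero on $\kappa_{h+4}$. Multiplication by $1/(v_0\cdots v_{h-1})$ identifies $H^4_{\m'}(\cO)$ with the $I_h$-torsion submodule of $H^{h+4}_{\m'}(E'_0)$, and this submodule contains the socle. So the formula
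\[
\phi(c)=\psi\big(s\,\kappa_h\,N(u)\,c\big)
\]
defines a functional $\phi\colon H^4_{\m'}(\cO)\to\Fb$. It is $V$-invariant, because $s$, $\kappa_h$ and $N(u)$ are invariant up to sign. It is the product of $su_h\notin\p$ with a functional that is nonzero on the socle. By Lemma~\ref{lem:A2}, there are $f$ and $j$ such that $\phi\big(N(f)/N(y)^j\big)\neq0$.

Lift $f$ and $y$ to $\pi_0^ZE'$. They define a class $f/y^j\in\pi^Z_{-1}\Gamma_{(y)}E'$. Its $E'$-linear norm, multiplied by $N(\bar u)$, is a class in $\pi^G_\HH\Gamma_{(V\cdot y)}E'$. Multiplication by this class is an equivariant map
\[
\Sigma^\HH\Gamma_{I_h}E'\to\Gamma_{\m'}E' .
\]
It induces a map from $\Pi(E')$ to the source of $\psi$, and $\psi$ is nonzero on the image of $s\kappa_h$. This completes Step 1.

\emph{Step 2: localization.}
Let $T^{sh}$ be the strict henselization of $T=\tau_{\geq0}E'^{hG}$ at $\mathfrak q$, and put $B=E'\otimes_TT^{sh}$. Flat base change commutes with truncation and with homotopy orbits. So $\Pi(B)=\Pi(E')\otimes_SS^{sh}$, and Step 1 shows that $\kappa_h\neq0$ in $\Pi(B)$.

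For $x\in E'_0$, the product $\prod_{g\in G}gx$ lies in the image of $S$, by the norm. Hence $E'_0$ is integral over $S$, the prime $\p$ is the only prime above $\mathfrak q$, and the residue field extension is purely inseparable. Therefore $B_0$ is a strictly henselian local ring. Its formal group has height $h$ at the closed point.

\emph{Step 3: comparison with $\E_h$.}
Over $B_0/I_h$ the formal group has height exactly $h$. Its isomorphisms with the Honda formal group form a pro-finite-\'etale $\mathbb S_h$-torsor, and this torsor has a section because $B_0/I_h$ is strictly henselian. A section is equivariant for a unique homomorphism $G\to\mathbb S_h$. This homomorphism takes $-1$ to $-1$, so it is injective.

By \cite[Theorem 5.0.2]{Lur18}, the space of $\mathbb E_\infty$-maps $\E_h\to L_{K(h)}B$ is discrete, and its points are the pairs consisting of a map $\Fb\to B_0/I_h$ and such an isomorphism. So we obtain a $G$-equivariant $\mathbb E_\infty$-map $\E_h\to L_{K(h)}B$. It induces a map $\Pi(\E_h)\to\Pi(B)$ taking $\kappa_h$ to $\kappa_h$. Hence $\kappa_h\neq0$ in $\Pi(\E_h)$.
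\end{proof}

\begin{cor}\label{cor:exists}
At every height $h\equiv2\pmod4$ there is a dualizing element of $RO(Q_8)$.
\end{cor}

\begin{proof}
By Propositions~\ref{prop:range} and \ref{prop:lower}, there is an $L$-dualizing element for each finite $L$. By \eqref{eq:per}, there are only finitely many elements of dimension $h$ modulo periodicities of dimension $0$. So one of them is $L$-dualizing for all $L$.
\end{proof}

\subsection{The dualizing representation}

\begin{thm}\label{thm:Q8dual}
The element $W-2=\frac{h+2}{4}\HH-2$ is dualizing at height $h$.
\end{thm}

\begin{proof}
Choose a height $h'=2m'$ with $m'\geq h+2$, and let $\alpha$ be dualizing at height $h'$. Write
\[
\alpha-\Big(\tfrac{h'+2}{4}\HH-2\Big)=\beta=c\,(4-\HH)+\sum_{s\in\{i,j,k\}}b_s(1-\sigma_s).
\]
The restriction of $\alpha$ to each subgroup of order $4$ is dualizing. By Lemma~\ref{lem:dual} and Proposition~\ref{prop:C4}(2), the element $\beta$ restricts to a periodicity of $\E_{h'}$ on each of these subgroups.

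The restriction of $\beta$ to $Z$ is $4c(1-\sigma_2)$, so $2^{h'+1}\mid4c$. The restriction of $2\beta$ to $\langle i\rangle$ is
\[
4c(2-\lambda)+2(b_j+b_k)(1-\sigma),
\]
and the first term is a periodicity by \eqref{eq:per}. By Proposition~\ref{prop:C4}(4), $2^{m'}$ divides $b_j+b_k$. The same holds for the other two pairs, so $2^{m'-1}$ divides each $b_s$. Thus $\beta\in2^{h+1}RO_0(Q_8)$, and $\beta$ is a periodicity at height $h$.

By Proposition~\ref{prop:lower}, the element $\alpha-\frac{h'-h}{4}\HH=W-2+\beta$ is dualizing at height $h$. Hence so is $W-2$.
\end{proof}

Together with Lemma~\ref{lem:dual}, this completes the proof of Theorem~\ref{thm:C}.

\section{The period}\label{sec:period}

Let $G$ be $C_4$ or $Q_8$, and put
\[
\cN=\Ind_Z^G\big(2^h(1-\sigma_2)\big).
\]
This is the degree of $N(x_h)$, where $x_h$ is the class of Lemma~\ref{lem:C2}. We have $\cN=2^{h+1}(1+\bar\rho)-2^h\rho$. So by \eqref{eq:per}, modulo periodicities,
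\begin{equation}\label{eq:N}
\cN\equiv2^{h+2}\ \text{ for } C_4,\qquad \cN\equiv 2^{h+3}\ \text{ for }Q_8 .
\end{equation}

\begin{prop}\label{prop:N}
The transfer $\tr_e^G\kappa_h$ is zero in $\pi^G_{\cN+W-2}\Gamma E$.
\end{prop}

\begin{proof}
The group $G$ acts freely and orientably on the $(h+1)$-dimensional sphere $S(W)$. So
\[
H^{h+1}(S(W)/G;\pi_h\Gamma E)=(\pi_h\Gamma E)_G .
\]
By the cofiber sequence $S(W)_+\to S^0\to S^W$, it suffices to find a class in $\pi^G_{\cN-1}\tau_{\geq h}\Gamma E$ whose restriction to $S(W)$ is a unit multiple of $\kappa_h$ in this group. We first construct such a class for $Z$, and then take a norm.

For $1\leq i<h$, the class $x_i$ provides a nullhomotopy of $\bar v_ia^{2n_i+1}$ in $e$. This nullhomotopy lifts $a^{2n_i+1}$ to a class
\[
g_i\in\pi^Z_\star\,\Gamma_{(u_i)}\tau_{\geq-2n_i}E
\]
whose underlying class is $1/v_i$. In the same way, the relation $2a=0$ lifts $a$ to a class $g_0\in\pi^Z_{-\sigma_2}\Gamma_{(2)}e$ with underlying class $1/2$. We have $\sum_{i<h}n_i=n-h$. So $\bar v_hg_0\cdots g_{h-1}$ is a class in $\pi^Z_\star\Gamma\tau_{\geq2h}E$ that lifts $\bar v_ha^{2n-h}$ and has underlying class $\kappa_h$. Put
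\[
z=a^{h+1}\bar v_hg_0\cdots g_{h-1}\in\pi^Z_{2^h(1-\sigma_2)-1}\Gamma\tau_{\geq2h}E .
\]
Its restriction to $S(W)$ is the class $\kappa_h\in H^{h+1}(S(W)/Z;\pi_h\Gamma E)$.

Define a filtration by $F^0=e$ and $F^j=\Gamma\tau_{\geq2hj}E$ for $j\geq1$. It is a filtered $\mathbb E_\infty$-ring with $G$-action. Indeed, if $U$ denotes localization away from $\m$, then $F$ is the pullback of $\tau_{\geq2h\bullet}E$ and the trivially filtered ring $Ue$ over $U\tau_{\geq2h\bullet}E$.

The image of $z$ in $\tau_{\geq2h}E$ is $\bar v_ha^{2n+1}$, which is the boundary of the image of $x_h$ in $\tau_{<2h}e$. So $z$ is the boundary of a class $x\in\pi^Z_{2^h(1-\sigma_2)}\gr^0F$. After changing $x$ by a class from $e$, we may assume that $x$ and $x_h$ agree in $\tau_{<2h}e$. Then $x$ has underlying class $1\in\pi_0\gr^0F=E_0$.

The boundary of $N(x)$ lies in $\pi^G_{\cN-1}F^1$, and $F^1=\tau_{\geq h}\Gamma E$. By Lemma~\ref{lem:norm}(1), its image in $H^{h+1}(G;\pi_h\Gamma E)$ is the transfer from $Z$ of the image of $z$. The transfer along the covering $S(W)/Z\to S(W)/G$ takes the top class with coefficient $\kappa_h$ to the top class with coefficient $\kappa_h$. So the boundary of $N(x)$ is the required class.
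\end{proof}

\begin{cor}\label{cor:N}
The element $\cN$ is not a periodicity.
\end{cor}

\begin{proof}
The element $W-2$ is dualizing by Proposition~\ref{prop:C4} and Theorem~\ref{thm:Q8dual}. The element $\cN+W-2$ is not dualizing, by Proposition~\ref{prop:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The integer periodicities form a subgroup of $\Z$. For $Q_8$, this subgroup contains $2^{h+4}$ by \cite[Theorem A]{DHL25}. It does not contain $2^{h+3}$, by \eqref{eq:N} and Corollary~\ref{cor:N}. The proof for $C_4$ is the same.
\end{proof}

\section{The longest differential}\label{sec:sharp}

Write $\omega\in H^0(G;\pi_\cN E)$ for the unit on the $E_2$-page that is represented by $N(x_h)$. We apply Lemma~\ref{lem:norm}(2) to $x_h$ and the Whitehead filtration of $e$. It shows that $a_{\bar\rho}N(x_h)$ lifts to $\tau_{<|G|n}e$, with boundary
\begin{equation}\label{eq:bdry}
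N(\bar v_h)\,N(a)^{2n+1}.
\end{equation}
This class is a unit and a permanent cycle in the Tate spectral sequence. We will show that if it died earlier than predicted, then $\cN$ would be a periodicity.

\subsection{The quaternion group}
Let $G=Q_8$. The Hopf map $S(\HH)\to S(\bar\rho)$, given by $x\mapsto xi\bar x$, is $G$-equivariant. Its suspension is a map $\tilde\eta\colon S^\HH\to S^{\bar\rho}$ with
\[
a_{\bar\rho}=\tilde\eta\,a_\HH .
\]
It defines a class $[\tilde\eta]\in H^1(G;\pi_2E)$.

The restriction of $[\tilde\eta]$ to $H^1(Z;\pi_2E)=\pi_2E/2$ is $v_1$. To see this, restrict further to the circle $S(2\sigma_2)/Z$, which loses no information. Over the circle both spherical fibrations are trivial, and $\tilde\eta$ becomes $\eta$ plus a term coming from $\pi_2S$. The second term maps to zero in $E$, and $\eta$ is detected by $v_1$.

\begin{prop}\label{prop:eta}
The class $[\tilde\eta]\,\omega$ is not a permanent cycle in the $Q_8$-HFPSS.
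\end{prop}

\begin{proof}
Let $Y=\Sigma^{-\cN}E$. Suppose that $[\tilde\eta]\omega$ detects a class $z\in[S^\HH,S^{\bar\rho}\wedge Y]^G$. The restriction of $\cN$ to any subgroup of order $4$ is induced from the periodicity $2^{h+1}(1-\sigma_2)$. So $Y\simeq E$ over every proper subgroup of $G$.

The cofiber of $\tilde\eta$ is $\Sigma T$, where $T$ is the Thom space of the Hopf line bundle over $S(\bar\rho)$. We claim that
\begin{equation}\label{eq:inj}
[S^\HH,\Sigma T\wedge Y]^G\longrightarrow[S^\HH,\Sigma T\wedge\tau_{\leq2}Y]^G
\end{equation}
is injective.

Regard $S(\bar\rho)$ as an octahedron. Its vertices form three orbits with stabilizers $C_4$. Its edges form three orbits and its faces form two orbits, all with stabilizer $Z$. Let $T_0\subset T$ be the part over the vertices. Each orbit of vertices contributes $\pi^{C_4}_{\lambda-1}E$, which is zero by Proposition~\ref{prop:C4}(3). So the source of \eqref{eq:inj} injects into $[S^\HH,\Sigma(T/T_0)\wedge Y]^G$. The edges and faces give an exact sequence
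\[
(\pi^Z_{2\sigma_2-2}E)^2\to(\pi^Z_{2\sigma_2-2}E)^3\to[S^\HH,\Sigma (T/T_0)\wedge Y]^G\to(\pi^Z_{2\sigma_2-3}E)^2 .
\]
By Lemma~\ref{lem:C2}(1), the last term is zero, and the first two terms do not change when $E$ is replaced by $\tau_{\leq2}E$. So the third term injects into its analogue for $\tau_{\leq2}Y$. This proves the claim.

The group $[S^\HH,S^{\bar\rho}\wedge\tau_{\leq2}Y]^G$ is $H^1(G;\pi_2E)$. So the image of $z$ in it is $\tilde\eta N(x_h)$, which maps to zero in $\Sigma T\wedge\tau_{\leq2}Y$. By the claim, $z$ maps to zero in $\Sigma T\wedge Y$. Hence $z=\tilde\eta w$ for some $w\in\pi_0^GY$.

Let $\bar w\in E_0$ be the underlying class of $w$. Then $[\tilde\eta]\bar w=[\tilde\eta]\omega$. Restricting to $Z$ gives $v_1\bar w=v_1\omega$ in the domain $E_*/2$. So $\bar w$ is a unit, and $\cN$ is a periodicity. This contradicts Corollary~\ref{cor:N}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
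Note that $8n-1=2^{h+3}-9$. The image of $a_{\bar\rho}N(x_h)$ in $\tau_{\leq2}e$ comes from the class $a_\HH[\tilde\eta]\omega\in H^5(G;\pi_2E)$. So \eqref{eq:bdry} shows that this class supports no differential shorter than $d_{8n-1}$, and that
\[
d_{8n-1}\big(a_\HH[\tilde\eta]\,\omega\big)=N(\bar v_h)\,a_\HH^{2n+1}.
\]
In the Tate spectral sequence the unit is therefore hit on or before the $E_{8n-1}$-page, as was shown in \cite{DKLLW}.

If the unit were hit earlier, then the $E_{8n-1}$-page would be zero. The class $[\tilde\eta]\omega$ would then support no differential in the Tate spectral sequence, and hence none in the HFPSS. This contradicts Proposition~\ref{prop:eta}. So the unit is hit by a nonzero $d_{8n-1}$.

Multiplying this differential by a large power of $a_\HH$ gives a nonzero $d_{8n-1}$ in the HFPSS. By \eqref{eq:per} it can be moved to the integer-graded part.

The class $a_\HH^{2n-1}$ has filtration $8n-4$. In the HFPSS it can only be hit by a differential of length at most $8n-4$. This does not happen, since the class is nonzero on the $E_{8n-1}$-page of the Tate spectral sequence. So $a_\HH^{2n-1}\neq0$. The class $a_\HH^{2n}$ has filtration $8n$, above the vanishing line, so it is zero.
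\end{proof}

\begin{rem}
Restriction is a map of multiplicative spectral sequences. So the unit also survives to the $E_{2^{h+3}-9}$-page for every finite subgroup of the extended Morava stabilizer group that contains $Q_8$. This applies to $G_{24}$, $SD_{16}$ and $G_{48}$.
\end{rem}

\subsection{The cyclic group of order $4$}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
For $G=C_4$, formula \eqref{eq:bdry} gives
\[
d_{4n+1}(a_\sigma\omega)=N(\bar v_h)a_\lambda^{2n+1},\qquad 4n+1=2^{h+2}-3 .
\]
Suppose that the unit is hit earlier. As before, $a_\sigma\omega$ is then a permanent cycle, and it detects a class $z\in\pi^{C_4}_{\cN-\sigma}E$. The restriction of $z$ lies in $\pi^Z_{-1}E=0$. So $z=a_\sigma w$ for some $w\in\pi^{C_4}_\cN E$. Reducing the equation $a_\sigma\bar w=a_\sigma\omega$ to $H^1(C_4;E_0/\m)$ shows that the underlying class $\bar w$ is a unit. This contradicts Corollary~\ref{cor:N}.
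\end{proof}

\appendix

\section{Fixed curves and residues}\label{sec:app}

Let $h\equiv2\pmod4$. As in Proposition~\ref{prop:lower}, let
\[
\cO=\pi_0\E_{h+4}/I_h=\Fb[\![u_h,\dots,u_{h+3}]\!],
\]
with maximal ideal $\m'$ and formal group $F$. The group $V=Q_8/Z$ acts on $\cO$.

The inertia group in $Q_8$ of a point of $\Spec\cO$ acts faithfully on the formal group at that point, since $-1$ acts nontrivially. So a point with nontrivial inertia in $V$ has even height. A point with inertia $V$ has height $h$ or $h+4$. Only the closed point has height $h+4$.

\begin{lem}\label{lem:A1}
There are a prime $\p\subset\cO$ and an element $y\in\m'$ with the following properties.
\begin{enumerate}
\item The prime $\p$ has inertia group $V$, the ring $\cO/\p$ has dimension $1$, and $F$ has height $h$ at $\p$.
\item The four conjugates of $y$ form a system of parameters, so that $\cO$ is finite free over $\cO_0=\Fb[\![gy\mid g\in V]\!]$.
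\item The map $\cO_0\to\cO$ is \'etale at $\p$.
\end{enumerate}
\end{lem}

\begin{proof}
We use Drinfeld's argument for level structures. Write $[2]_F(x)=P(x^{2^h})$. The kernel $C$ of the isogeny $P\colon F^{(2^h)}\to F$ is finite flat of rank $16$ and is killed by $2$. It is \'etale where $u_h\neq0$.

Let $\cO'$ classify the homomorphisms $\chi\colon\F_2[V]\to C$ such that $C=\sum_c[\chi(c)]$ as divisors. This is a finite local $\cO$-algebra. It is a $GL_4(\F_2)$-torsor where $u_h\neq0$, so it has dimension $4$. For $g\in V$, let $x_g$ be the coordinate of $\chi(g)$. Modulo the $x_g$ we have $C=16[0]$, which forces $u_h=\dots=u_{h+3}=0$. So the $x_g$ generate the maximal ideal, and $\cO'=\Fb[\![x_g\mid g\in V]\!]$.

Let $V$ act on $\cO'$ through its actions on $C$ and on $\F_2[V]$. Then $g(x_1)$ is a unit multiple of $x_g$. So the $g(x_1)$ are coordinates on $\cO'$, and $V$ permutes them freely. Let $\p$ be the image of the diagonal in these coordinates. It has inertia $V$ and dimension $1$, so it has height $h$. This proves (1). It also shows that $\cO'$ is \'etale over $\cO$ at $\p$. Hence $\Omega_\cO\otimes k(\p)$ is free of rank one over $k(\p)[V]$, where $k(\p)$ is the residue field.

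Let $\mathbb A$ be the affine space of polynomials in $u_h,\dots,u_{h+3}$ of degree at most $4$ with no constant term, and let $r=\dim\mathbb A$. For $y$ outside a proper linear subspace of $\mathbb A$, the form $dy$ generates $\Omega_\cO\otimes k(\p)$ over $k(\p)[V]$. So (3) holds for general $y$ satisfying (2), and it remains to prove (2) for general $y$.

Consider a nonclosed point of $\Spec\cO$ whose inertia group has index $o\in\{1,2,4\}$ in $V$. Its closure has dimension at most $o$. For $o=1$ this is because $u_h$ vanishes on the closure only at the closed point. For $o=2$ the same is true of the pair $(u_h,u_{h+2})$. By polynomial interpolation, the vanishing of all the $gy$ at this point imposes $o$ independent linear conditions on $y\in\mathbb A$.

Now consider the locus in $\Spec\cO\times\mathbb A$ where all the $gy$ vanish. By the previous paragraph, each of its components other than $\{\m'\}\times\mathbb A$ has dimension at most $r$. So each such component meets $\{\m'\}\times\mathbb A$ in a proper closed subset. Any $y$ outside these subsets satisfies (2).
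\end{proof}

\begin{lem}\label{lem:A2}
Let $\phi\colon H^4_{\m'}(\cO)\to\Fb$ be a $V$-invariant linear functional. Suppose that $\phi=s\phi_0$, where $s\in\cO\setminus\p$ and $\phi_0$ is nonzero on the socle. Then there are $f\in\cO$ and $j\geq1$ such that $\phi\big(N(f)/N(y)^j\big)\neq0$.
\end{lem}

Here $N(f)/N(y)^j$ is the generalized fraction with numerator $\prod_g gf$ and denominators $(gy)^j$.

\begin{proof}
By local duality, $\phi$ corresponds to a $V$-equivariant map $\theta\in\Hom_{\cO_0}(\cO,\cO_0)$. For $b\in\cO$, the value $\phi(b/N(y)^j)$ is the coefficient of $N(y)^{j-1}$ in $\theta(b)$. The hypothesis says that $\theta$ generates $\Hom_{\cO_0}(\cO,\cO_0)$ as an $\cO$-module at $\p$.

The prime $\p$ lies over the diagonal of $\Spec\cO_0$. Let $k_0$ be the function field of the diagonal. By Lemma~\ref{lem:A1}(3), the separable extension $k(\p)$ of $k_0$ is a direct factor of $\cO\otimes_{\cO_0}k_0$. The map $\theta$ is nonzero on this factor, and $V$ acts trivially on it. Fourth powers span a separable extension, so there is an $f$ in this factor with
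\[
\theta(N(f))=\theta(f^4)\neq0 .
\]
After clearing denominators, we may take $f\in\cO$.

Thus $\theta(N(f))$ is a $V$-invariant power series whose restriction to the diagonal is nonzero. In characteristic $2$, the sum over an orbit of two or four monomials vanishes on the diagonal. So some invariant monomial $N(y)^{j-1}$ has a nonzero coefficient in $\theta(N(f))$.
\end{proof}

\end{document}
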